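# State evolution for gradient descent at the optimal rate and over polynomially many iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Xu proved that proximal gradient descent with a sub-Gaussian design follows its state evolution in the proportional regime, with error $(K\Lambda)^{c_t}n^{-1/c_t}$ after $t$ steps, where $c_t\le t^{Ct}$. Under their smoothness hypotheses we prove the bound $(t\Lambda\Gamma_t)^c\,n^{-1/2}$. Here $c$ does not depend on $t$, and $\Gamma_t$ bounds the Lipschitz constant of the algorithm itself. State evolution therefore holds for order $\log n$ steps for nonconvex losses, for polynomially many steps for convex problems, and uniformly in time for contractive ones. The data-driven Onsager matrices converge at the same rate. No nondegeneracy of the state evolution covariance is needed.

## 1. Setting and previous results

Fix $K,\Lambda\ge2$.

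**(A)** $A\in\mathbb R^{m\times n}$ and $\phi=m/n\in[1/K,K]$. The entries of $\sqrt nA$ are independent and centered, with variance one and $\psi_2$-norm at most $K$.

Given deterministic $\mu_*,\mu^0\in\mathbb R^n$, put $u^0=A\mu_*$ and, for $s\ge1$,

$$u^s=A\mu^{s-1},\quad \ell^s_k=g_{s,k}(u^s_k,u^0_k),\quad v^s=A^\top\ell^s,\quad \mu^s_j=P_{s,j}(\mu^{s-1}_j+v^s_j).\tag{1}$$

The algorithm of Han and Xu [1] is the case $g_{s,k}(u,u_0)=-\eta_s\,\partial_1\mathsf L_s(u,\mathcal F(u_0,\xi_k))$. Here $\eta_s$ is the step size, $\mathsf L_s$ the loss and $\mathcal F(u^0_k,\xi_k)$ the response. The map $P_s$ is typically a proximal map. We use one of two conditions.

**(B)** The numbers $\|\mu_*\|_\infty$, $\|\mu^0\|_\infty$, $|g_{s,k}(0)|$, $|P_{s,j}(0)|$ are at most $\Lambda$. The maps $g_{s,k},P_{s,j}$ are $C^3$, with partial derivatives of orders 1, 2, 3 bounded by $\Lambda$.

**(B′)** The same, except that $g_{s,k},P_{s,j}$ are only $\Lambda$-Lipschitz.

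Up to renaming $\Lambda$, these are the hypotheses of the two parts of [1, Theorem 2.2].

**State evolution.** Put $\Omega_j^{-1}=\mu_{*,j}$ and $\Omega^0_j=\mu^0_j$. Define functions of centered Gaussian sequences $(\mathfrak Z^s)_{s\ge0}$ and $(\mathfrak W^s)_{s\ge1}$ by

$$\begin{gathered}\Theta^s_k=\mathfrak Z^s+\sum_{r=1}^{s-1}\rho_{s-1,r}\Upsilon^r_k,\qquad \Upsilon^s_k=g_{s,k}(\Theta^s_k,\mathfrak Z^0),\\ \Omega^s_j=P_{s,j}\Big(\Omega^{s-1}_j+\mathfrak W^s+\sum_{r=0}^s\tau_{sr}\Omega^{r-1}_j\Big).\end{gathered}\tag{2}$$

The covariances and coefficients are determined recursively by

$$\mathbb E\,\mathfrak Z^s\mathfrak Z^r=\frac1n\sum_j\mathbb E\,\Omega^{s-1}_j\Omega^{r-1}_j,\qquad \mathbb E\,\mathfrak W^s\mathfrak W^r=\frac1n\sum_k\mathbb E\,\Upsilon^s_k\Upsilon^r_k,\tag{3}$$

$$\rho_{sr}=\frac1n\sum_j\mathbb E\,\partial_{\mathfrak W^r}\Omega^s_j,\qquad \tau_{sr}=\frac1n\sum_k\mathbb E\,\partial_{\mathfrak Z^r}\Upsilon^s_k.\tag{4}$$

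Write $\delta_s=\tau_{s0}$. Let $\rho,\tau$ be the lower triangular Onsager matrices indexed by $1\le s,r\le t$. The debiased statistics are

$$Z^s=u^s-\sum_{r=1}^{s-1}\rho_{s-1,r}\ell^r,\qquad W^s=v^s-\delta_s\mu_*-\sum_{r=1}^s\tau_{sr}\mu^{r-1}.$$

Call the rows and columns of $A$ *sites*, so that there are $N=m+n$ sites. For a row $k$ and a column $j$ put

$$X_k=\big(u^0_k,(u^s_k,Z^s_k)_{s=1}^t\big),\qquad \bar X_k=\big(\mathfrak Z^0,(\Theta^s_k,\mathfrak Z^s)_{s=1}^t\big),$$

$$X_j=\big(\mu_{*,j},(\mu^s_j,W^s_j)_{s=1}^t\big),\qquad \bar X_j=\big(\mu_{*,j},(\Omega^s_j,\mathfrak W^s)_{s=1}^t\big).$$

**Previous results.** For fixed $t$, asymptotic results of this type are part of dynamical mean-field theory [10, 11]. The best quantitative results known to me are the following.

- Han and Xu [1, Theorem 2.2] compare $X_i$ with $\bar X_i$, entrywise under (B) and on average under (B′). The error is $(K\Lambda)^{c_t}n^{-1/c_t}$ with $c_t\le t^{Ct}$.
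- Their proof uses Han's bound $(K\Lambda\log n)^{Ct^5}n^{-1/C^t}$ [2], which builds on [3] and is informative only for $t=O(\log\log n)$. Han also compares two finite designs with error $(\log n)^{Ct^3}n^{-1/2}$, but does not obtain this rate for state evolution.
- For Gaussian designs, Rush and Venkataramanan [5] reach $t=o(\log n/\log\log n)$ for approximate message passing (AMP). Reeves [6] and Celentano, Cheng, Pananjady and Verchand [7] obtain the averaged rate $n^{-1/2}$. Their constants grow at least exponentially in $t$ and depend on the state evolution, in [6] through the condition number of its covariance.
- Li and Wei [8] reach polynomially many steps for particular AMP algorithms with Gaussian designs.
- Arnese and Hu [9] obtain the rate $n^{-1/2}$ on a fixed time interval for a different model, asymmetric Langevin spin glass dynamics.
- Han [4] treats long times when $m/n\gg1$. He lists as an open problem finding conditions under which the proportional-regime theory is valid for long times.

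## 2. New results

Let $M=1+\sqrt\phi+1/K$; note that $K$ may be enlarged at will. Let $[\alpha_s,\beta_s]$ contain $0$ and all values of $-\partial_1g_{s,k}$. Define

$$\lambda_s=\max_j\mathrm{Lip}(P_{s,j})\cdot\max\{1-\alpha_sM^2,\ \beta_sM^2-1\},$$

$$\Gamma_t=\max_{0\le r\le s\le t}\prod_{r<l\le s}\lambda_l,\qquad L_t=t\Lambda\Gamma_t .$$

When $\|A\|\le M$, the map $\mu^{s-1}\mapsto\mu^s$ is $\lambda_s$-Lipschitz.

Let $\mathsf S$ be the $t\times t$ shift matrix, $\mathsf S_{sr}=1_{s=r+1}$. Put $\hat L_k=\mathrm{diag}_s\,\partial_1g_{s,k}(u^s_k,u^0_k)$ and $\hat P_j=\mathrm{diag}_s\,P'_{s,j}(\mu_j^{s-1}+v^s_j)$. The estimators of [1, Algorithm 1] solve the triangular system

$$\hat\tau=\frac1n\sum_k(I-\hat L_k\mathsf S\hat\rho)^{-1}\hat L_k,\qquad \hat\rho=\frac1n\sum_j\big(I-\hat P_j(I+\hat\tau)\mathsf S\big)^{-1}\hat P_j.\tag{5}$$

Let $\mathcal T_p$ be the class of $C^2$ functions with $|\nabla^r\psi(x)|\le(1+|x|)^p$ for $r=0,1,2$. Both $|\cdot|$ and $\|\cdot\|$ denote Euclidean or operator norms.

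**Theorem 1.** *There are an absolute constant $c_0>0$ and a constant $n_0(K)$ with the following property. Assume (A), (B), $n\ge n_0$ and $L_t\le n^{c_0}$. Let $p,q\ge1$ and $\Psi_i\in\mathcal T_p$. Then, with $c=c(p)$ and $C=C(K,p,q)$:*

*(a) $\displaystyle\max_i|\mathbb E\Psi_i(X_i)-\mathbb E\Psi_i(\bar X_i)|\le CL_t^c\,n^{-1/2}$.*

*(b) $\displaystyle\Big\|\frac1N\sum_i\big(\Psi_i(X_i)-\mathbb E\Psi_i(\bar X_i)\big)\Big\|_{L^q}\le CL_t^c\,n^{-1/2}$.*

*(c) $|\tau|+|\rho|+|\delta|\le CL_t^c$ and $\big\||\hat\tau-\tau|+|\hat\rho-\rho|\big\|_{L^q}\le CL_t^c\,n^{-1/2}$.*

For bounded $K,\Lambda$ this gives the following, with $c'>0$ a small constant.

| Problem | Error | Range of validity |
|---|---|---|
| Arbitrary, possibly nonconvex | $C^tn^{-1/2}$ | $t\le c'\log n$ |
| Convex penalty, $0\le\partial_{11}\mathsf L_s\le\beta$, $\eta_s\beta M^2\le2$ | $Ct^cn^{-1/2}$ | $t\le n^{c'}$ |
| Convex penalty, $-\beta\le\partial_{11}\mathsf L_s\le\beta$ | $Ct^ce^{C\beta\sum\eta_s}n^{-1/2}$ | $t\le n^{c'}$ and $\beta\sum_s\eta_s\le c'\log n$ |

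Section 7 shows that the rate $n^{-1/2}$ and the order $\log n$ in the first row are optimal. It also shows that no superpolynomial range is possible in the second row.

**Theorem 2 (uniform in time).** *Assume (A), (B) and $\lambda_s\le\lambda<1$ for all $s$. For $n\ge2$ and $\psi\in\mathcal T_0$, both*

$$\sup_{t\ge1}\max_j|\mathbb E\psi(\mu^t_j,\mu_{*,j})-\mathbb E\psi(\Omega^t_j,\mu_{*,j})|\quad\text{and}\quad\sup_{t\ge1}\max_k|\mathbb E\psi(u^{t+1}_k,u^0_k)-\mathbb E\psi(\Theta^{t+1}_k,\mathfrak Z^0)|$$

*are at most $C(K,\Lambda,\lambda)(\log n)^cn^{-1/2}$, with $c$ absolute.*

This covers the second row of the table when the penalty is strongly convex and the step size is constant.

Under (B′) the derivatives in (4) may be undefined if a covariance is singular. As in [6], we then use Gaussian integration by parts. We define each row of coefficients as the minimum-norm solution of

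$$\begin{aligned}\sum_{r=1}^s\rho_{sr}\,\mathbb E\mathfrak W^r\mathfrak W^l&=\frac1n\sum_j\mathbb E\,\Omega^s_j\mathfrak W^l&&(1\le l\le s),\\ \sum_{r=0}^s\tau_{sr}\,\mathbb E\mathfrak Z^r\mathfrak Z^l&=\frac1n\sum_k\mathbb E\,\Upsilon^s_k\mathfrak Z^l&&(0\le l\le s).\end{aligned}\tag{6}$$

For nonsingular covariances this agrees with (4). In general, all solutions of (6) give the same laws in (2). Indeed, by (3), a kernel vector $(\nu_r)$ of the first system satisfies $\sum_r\nu_r\Upsilon^r_k=0$ almost surely for every $k$. The second system is handled in the same way.

**Theorem 3 (Lipschitz maps).** *In Theorem 1, replace (B) by (B′), and assume only that $|\Psi_i(x)-\Psi_i(y)|\le(1+|x|+|y|)^p|x-y|$. Then the left side of (b) is at most $CL_t^c\,n^{-1/c}$, with $c=c(p)$.*

In particular, proximal gradient descent for the Lasso or for Huber regression, with step sizes as in the second row of the table, follows state evolution for polynomially many steps.

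For inference, suppose that $\omega=\tau^{-1}$ exists. Put $b=-(\omega\delta)_t$ and $\sigma^2=\mathrm{Var}(\sum_s\omega_{ts}\mathfrak W^s)$, and suppose $\sigma>0$. With $\hat\omega=\hat\tau^{-1}$, the debiased iterate and variance estimate of [1] are

$$\hat\mu_{\rm db}=\mu^{t-1}-\sum_s\hat\omega_{ts}v^s,\qquad \hat\sigma^2=\frac1n\Big\|\sum_s\hat\omega_{ts}\ell^s\Big\|^2 .$$

**Corollary 4.** *Under the hypotheses of Theorem 1, let $\bar L=L_t(1+|\omega|)(1+1/\sigma)$. For every $\epsilon>0$,*

$$\max_j\sup_x\Big|\mathbb P\Big(\frac{\hat\mu_{{\rm db},j}-b\mu_{*,j}}{\hat\sigma}\le x\Big)-\mathbb P(\mathcal N(0,1)\le x)\Big|\le C(K,\epsilon)\,\bar L^c\,n^{-1/2+\epsilon}.$$

*Here $c$ is absolute, and the ratio is set to $0$ when it is undefined.*

In the linear model with squared loss and constant step $\eta$, [1, Proposition 4.3] and its proof give $b=1$, $\omega=-(\phi\eta)^{-1}(I+\eta\mathsf S\rho)$ and $\sigma^2\ge\|\xi\|^2/(m\phi)$. So in the second row of the table, with a nonvanishing noise level, the data-driven confidence intervals are valid for each coordinate for $n^{c'}$ steps.

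**Limitations.** The exponents $c$ are not optimized. For Gaussian designs, fixed $t$ and well-conditioned covariances, the rate in [6] is better than that of Theorem 3. Discontinuous response functions $\mathcal F$ are not treated.

**Method.** A cavity argument shows that the correlations and responses of the finite system solve the state evolution equations up to an error of order $n^{-1/2}$. Propagating this error step by step would lose at least an exponential factor. Instead we show that the approximate solution is the *exact* state evolution of a perturbed algorithm, which has a small Gaussian field and a small memory term. The effect of this perturbation is bounded using the stability of the algorithm, run on arbitrarily large copies of the problem.

The leave-one-out expansion follows El Karoui [12]; see [3, 11] for iterative algorithms. Deducing properties of mean-field equations from the finite system is an idea also used in [13]. To my knowledge the backward error argument of Section 5 is new.

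## 3. A general model

Let $J$ be a symmetric $N\times N$ matrix with zero diagonal. Its entries above the diagonal are independent and centered, with $\|J_{ij}\|_{\psi_2}\le K/\sqrt N$ and arbitrary variances $\sigma_{ij}^2$. Matrices of this size act on $z=(z_i)\in(\mathbb R^d)^N$ as $J\otimes I_d$. We write $\|z\|_4^4=\sum_i|z_i|^4$. Given $f_i:\mathbb R^d\to\mathbb R^d$, put $f(z)=(f_i(z_i))_i$, with block diagonal Jacobian $f'(z)$. Let $L\ge\max(d,2)$.

**(H1)** The coordinate $f_i(y)_l$ depends only on $y_1,\dots,y_{l-1}$. Each $f_i$ is $C^3$, and $|f_i(0)|,|f_i'|,|f_i''|,|f_i'''|\le L$.

Call a matrix $J'$ *stable* if $\|(I-J'f'(z))^{-1}\|\le L$ for all $z$. Let $J^{(i)}$ be $J$ with row and column $i$ set to zero.

**(H2)** With probability at least $1-K\exp(-N^{1/4}/K)$, the following matrices are all stable: every $J^{(i)}$, and every symmetric $J'$ with $\|J'-J\|\le1/K$ that vanishes wherever $\sigma_{ij}=0$.

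The *$\kappa$-fold replica* has $\kappa N$ sites $(i,\alpha)$, $1\le\alpha\le\kappa$. Site $(i,\alpha)$ has the map $f_i$. The matrix entries are Gaussian with variances $\sigma_{ij}^2/\kappa$, so they satisfy the $\psi_2$ bound with $2K$ in place of $K$.

**(H3)** The $\kappa$-fold replica satisfies (H2) for all large $\kappa$.

**Perturbations.** Let $\mathcal P$ be the space of families $\pi=(S_i,B_i)_{i\le N}$ of $d\times d$ matrices, with $S_i$ symmetric and $B_i$ strictly lower triangular. Put $|\pi|=\max_i\max(|S_i|,|B_i|)$. Let $\mathcal P_+$ be the cone where all $S_i\succeq0$. Call $\pi\in\mathcal P_+$ *admissible* if $|\pi|\le1/(2L^2)$.

For admissible $\pi$, let $h_i\sim\mathcal N(0,S_i)$ be independent of each other and of $J$. Put $\mathcal J=J+\mathrm{diag}(B_i)$, and consider

$$z=\mathcal Jf(z)+h.\tag{7}$$

By (H1) this has a unique solution, computed one coordinate $l$ at a time. Put

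$$x=f(z),\qquad D=f'(z),\qquad G=(I-\mathcal JD)^{-1},\qquad H=DG,$$

$$\mathsf Q_i=\sum_j\sigma_{ij}^2x_jx_j^\top,\qquad \mathsf R_i=\sum_j\sigma_{ij}^2H_{jj},\qquad \mathcal O(\pi)=(\mathbb E\mathsf Q_i,\mathbb E\mathsf R_i)_i\in\mathcal P_+ .$$

**State evolution.** For strictly lower triangular $T$, let $\mathsf z_i^T(\zeta)$ be the solution of $y=\zeta+Tf_i(y)$, and put $\mathsf x_i^T=f_i\circ\mathsf z_i^T$. Define $\Phi:\mathcal P_+\to\mathcal P_+$ by

$$\Phi\big((\Sigma_j,T_j)_j\big)_i=\sum_j\sigma_{ij}^2\Big(\mathbb E\,\mathsf x_j^{T_j}(\zeta_j)\,\mathsf x_j^{T_j}(\zeta_j)^\top,\ \ \mathbb E\,(\mathsf x_j^{T_j})'(\zeta_j)\Big),\qquad\zeta_j\sim\mathcal N(0,\Sigma_j).$$

The map $\Phi$ is continuous, by dominated convergence. The leading $l\times l$ blocks of its value depend only on the leading $(l-1)\times(l-1)$ blocks of its argument. So for $\pi\in\mathcal P_+$, the $d$-th iterate of $\mathcal O\mapsto\Phi(\pi+\mathcal O)$ is constant. Hence there is a unique fixed point

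$$\mathcal O_*(\pi)=\Phi(\pi+\mathcal O_*(\pi)).$$

Write $\mathcal O_*(0)=(Q_i^*,R_i^*)_i$, and let $\bar z_i=\mathsf z_i^{R_i^*}(\zeta_i)$ with $\zeta_i\sim\mathcal N(0,Q_i^*)$.

We write $X\prec a$, or $X=O_\prec(a)$, if $\||X|\|_{L^q}\le C(K,p,q)L^{c(p)}a$ for every $q\ge1$, uniformly in site indices and admissible $\pi$. By the Minkowski and Hölder inequalities, such bounds can be added and multiplied. Constants do not depend on $p$ when no test function occurs.

**Theorem 5.** *Assume (H1)–(H3), $N\ge N_0(K)$ and $L\le N^{c_1}$, where $c_1\in(0,1/8]$ is a small absolute constant. Take $\pi=0$ and $\psi_i\in\mathcal T_p$.*

*(a) $\mathbb E\psi_i(z_i)-\mathbb E\psi_i(\bar z_i)\prec N^{-1/2}$.*

*(b) $N^{-1}\sum_i(\psi_i(z_i)-\mathbb E\psi_i(\bar z_i))\prec N^{-1/2}$.*

*(c) Let $(\hat R_i)$ be the strictly lower triangular solution of $\hat R_i=\sum_j\sigma_{ij}^2D_j(I-\hat R_jD_j)^{-1}$. If the matrix $(\sigma_{ij})$ has at most two distinct rows, then $\hat R_i-R_i^*\prec N^{-1/2}$.*

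## 4. The finite system almost solves state evolution

This section uses only (H1), (H2), $N\ge N_0$ and $L\le N^{c_1}$. We need the following standard facts, for $q\ge2$.

- $\|\,\|J\|\,\|_{L^q}\le C\sqrt q$.
- For $a_j=J_{ij}$ and deterministic $y\in\mathbb R^N$, $U\in\mathbb R^{N\times N}$, the Hoeffding and Hanson–Wright inequalities [15] give
$$\|a^\top y\|_{L^q}\le C_qN^{-1/2}\|y\|,\qquad\|a^\top Ua-\mathbb Ea^\top Ua\|_{L^q}\le C_qN^{-1}\|U\|_{HS}.\tag{8}$$
- Let $F$ be a function of independent variables, and let $F^e$ be its value when variable $e$ is resampled. Then $\|F-\mathbb EF\|_{L^q}\le C_q\|(\sum_e(F^e-F)^2)^{1/2}\|_{L^q}$ [14, Theorem 2].
- If $h$ is Gaussian with covariance at most $I$, then $\|F(h)-\mathbb EF(h)\|_{L^q}\le C_q\|\,\|\nabla F(h)\|\,\|_{L^q}$ [16].

### 4.1 A priori bounds

Let $\tilde J$ be an independent copy of $J$ and put $\Delta=\tilde J-J$. Let $\mathcal M$ consist of all $J^{(i)}$ and all $J+\theta\Delta_{ij}(e_ie_j^\top+e_je_i^\top)$ with $0\le\theta\le1$. Define

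$$\gamma=L+\sup\Big\{\|J'\|+\big\|\big(I-(J'+\mathrm{diag}(B_i))f'(y)\big)^{-1}\big\|\Big\},$$

where the supremum is over $J'\in\mathcal M$, admissible $(B_i)$ and all $y$. The solution map $h\mapsto z$ has derivative $G$, so it is $\gamma$-Lipschitz. Equivalently, for all $y$ and $h$,

$$\|y-z\|\le\gamma\,\|y-\mathcal Jf(y)-h\|.\tag{9}$$

The same holds with $J$ replaced by any $J'\in\mathcal M$. A superscript $(i)$ refers to the system with matrix $J^{(i)}$.

**Lemma 6.** *The quantities $\gamma$, $\|z-z^{(i)}\|$, $|z_j|$, $|x_j|$, $|x^{(i)}_j|$ and $|\mathcal O(\pi)|$ are all $\prec1$. These bounds do not use $f''$ or $f'''$.*

*Proof.* Suppose that the event in (H2) holds and that $\max|\Delta_{ij}|\le1/K$. A Neumann series then bounds the inverses defining $\gamma$ by $2L$. The complementary event has probability at most $C\exp(-N^{1/4}/C)$.

In all cases $(J'+\mathrm{diag}(B_i))f'(y)$ is nilpotent of order at most $d$. So the inverses are at most $(L(1+2\|J\|+\|\tilde J\|))^d$, which has $L^{2q}$-norm at most $(CL\sqrt{qd})^d$. Since $d\le L\le N^{1/8}$, Cauchy–Schwarz gives $\gamma\prec1$.

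Taking $y=0$ in (9) gives $\|x^{(i)}\|\prec\sqrt N$. Site $i$ is isolated in that system, so $z_i^{(i)}=h_i+B_if_i(z_i^{(i)})$ and $|z_i^{(i)}|\le2|h_i|+1$. The vector $x^{(i)}$ is independent of row $i$ of $J$. Hence (9) and (8) give

$$\|z-z^{(i)}\|\le\gamma\Big(\Big|\sum_jJ_{ij}x_j^{(i)}\Big|+\gamma|x_i^{(i)}|\Big)\prec1 .$$

Thus $|z_i|\prec1$ for every $i$. The remaining bounds follow, using $\|H\|\le\gamma^2$. ∎

### 4.2 Averaged observables

**Lemma 7.** *Let $F=N^{-1}\sum_j\psi_j(z_j)$ with $\psi_j\in\mathcal T_p$, or let $F=N^{-1}\mathrm{tr}(UH)$ with $U$ deterministic and $\|U\|\le1$. Then*

$$F-\mathbb EF\prec N^{-1/2},\qquad \mathbb E_\pi F-\mathbb E_0F\prec|\pi| .$$

*In particular $(\mathsf Q_i,\mathsf R_i)-\mathcal O(\pi)_i\prec N^{-1/2}$ and $\mathcal O(\pi)-\mathcal O(0)\prec|\pi|$.*

*Proof. Derivatives.* Differentiate along a line $(\mathcal J+\theta E,\,h+\theta e)$, where $E$ has lower triangular blocks. With $\tilde G=(I-D\mathcal J)^{-1}=I+H\mathcal J$,

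$$\dot z=G(Ex+e),\qquad\ddot z=G\big(2ED\dot z+\mathcal Jf''[\dot z,\dot z]\big),\qquad\dot H=\tilde G\dot DG+HEH .$$

Since $f$ acts site by site,

$$\|f''[\dot z,\dot z]\|\le L\|\dot z\|_4^2,\qquad\|\dot D\|_{HS}\le L^2\|\dot z\|,\qquad\|\ddot D\|_{HS}\le L^2(\|\ddot z\|+\|\dot z\|_4^2).$$

The matrix $\ddot H$ equals $\tilde G\ddot DG$ plus a bounded number of products. Each product has two factors from $\{\dot D,E\}$, and its other factors are among $G,\tilde G,D,\mathcal J$.

Now use Cauchy–Schwarz, the bounds $|\mathrm{tr}\,T|\le\sqrt{Nd}\,\|T\|_{HS}$ and $|\mathrm{tr}(T_1T_2)|\le\|T_1\|_{HS}\|T_2\|_{HS}$, and $\|\dot z\|^2\le\sqrt N\|\dot z\|_4^2$. For both types of $F$, at every matrix in $\mathcal M$, we get

$$|\dot F|\le\frac{Y}{\sqrt N}\big(\|\dot z\|+\|E\|_{HS}\big),\qquad|\ddot F|\le\frac{Y}{\sqrt N}\big(\|\dot z\|_4^2+\|E\|_{HS}\|\dot z\|+\|E\|_{HS}^2\big),\tag{10}$$

where $Y=C\gamma^c\big(N^{-1}\sum_j(1+|z_j|)^{2p}\big)^{1/2}$. At the matrix $J$, Lemma 6 gives $Y\prec1$.

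*Dependence on $\pi$.* Let $h'$ be an independent field with $h_i'\sim\mathcal N(0,S_i)$. Gaussian interpolation gives

$$\frac{d}{d\theta}\mathbb E_{\theta\pi}F=\mathbb E_{\theta\pi}\dot F\big|_{E=\mathrm{diag}(B_i),\,e=0}+\tfrac12\,\mathbb E_{\theta\pi}\ddot F\big|_{E=0,\,e=h'} .$$

In the first term, $\|\dot z\|+\|E\|_{HS}\prec\sqrt N|\pi|$. In the second, $\dot z_j=(Gh')_j$ is conditionally Gaussian with covariance at most $\gamma^2|\pi|I$, so $\|\dot z\|_4^2\prec\sqrt N|\pi|$. By (10), both terms are $\prec|\pi|$.

*Concentration.* By Jensen's inequality it suffices to bound $F-\mathbb E_hF$ and $F-\mathbb E_JF$. The first is $\prec N^{-1/2}$, because (10) gives $\|\nabla_hF\|\prec N^{-1/2}$. For the second, let $F^{ij}$ be the value of $F$ after resampling $J_{ij}$, and write

$$F^{ij}-F=\Delta_{ij}\,\partial_{ij}F+r_{ij}.$$

On the segment between the two matrices, (9) shows that the solution stays within $\gamma|\Delta_{ij}|(|x_i|+|x_j|)\prec1$ of $z$. So the suprema over the segment of $Y$ and of $\|\dot z\|$, for $E=e_ie_j^\top+e_je_i^\top$, are $\prec1$. By (10), $r_{ij}\prec N^{-3/2}$. Therefore $(\sum r_{ij}^2)^{1/2}\prec N^{-1/2}$.

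By duality, $(\sum_{i<j}\Delta_{ij}^2(\partial_{ij}F)^2)^{1/2}$ equals $\dot F$ for $e=0$ and a symmetric $E$ with $E_{ij}=c_{ij}\Delta_{ij}$, where $\sum_{i<j}c_{ij}^2=1$. For any such $E$ we have $\|E\|_{HS}\le\sqrt{2d}\max|\Delta_{ij}|\prec1$, and

$$\|Ex\|^2\le2\max_i\sum_j\Delta_{ij}^2|x_j|^2\le2\|x\|_4^2\,\max_i\Big(\sum_j\Delta_{ij}^4\Big)^{1/2}\prec1 .$$

For the last step, $N\sum_j\Delta_{ij}^4$ has bounded mean and centered $L^q$-norm $O(N^{-1/2})$. Its maximum over $i$ is therefore bounded in $L^q$ for $q\ge2$. So $\dot F\prec N^{-1/2}$, and [14] gives the claim.

Finally, each entry of $\mathsf Q_i$ or $\mathsf R_i$ is $CL^c$ times an observable of the stated form. ∎

### 4.3 The cavity expansion

Fix a site $i$. Write $(Q,R)=\mathcal O(\pi)_i$, $T=B_i+R$ and $a_j=J_{ij}$. Write $\circ$ in place of the superscript $(i)$.

**Lemma 8.**

*(i) $\mathsf Q_i^\circ-Q\prec N^{-1/2}$.*

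*(ii) $\sup_y|(I-Tf_i'(y))^{-1}|\le CL^c$.*

*(iii) $z_i-Tx_i=h_i+\sum_ja_jx_j^\circ+O_\prec(N^{-1/2})$.*

*(iv) $H_{ii}=D_i(I-TD_i)^{-1}+O_\prec(N^{-1/2})$.*

*Proof.* (i) By Lemma 6, the quantities $\|x-x^\circ\|$, $\|D-D^\circ\|_{HS}$ and $\|\mathcal J-\mathcal J^\circ\|_{HS}$ are $\prec1$. The identity $G-G^\circ=G(\mathcal JD-\mathcal J^\circ D^\circ)G^\circ$ then gives $\|H-H^\circ\|_{HS}\prec1$. By Cauchy–Schwarz, $\mathsf Q_i^\circ-\mathsf Q_i$ and $\mathsf R_i^\circ-\mathsf R_i$ are $\prec N^{-1/2}$. Lemma 7 now gives (i), and also $\mathsf R_i^\circ-R\prec N^{-1/2}$.

(ii) Define $\mathbf a:\mathbb R^d\to(\mathbb R^d)^N$ by $(\mathbf ay)_j=a_jy$, so that $\|\mathbf a\|\le\gamma$. For any $\check D=f'(\check z)$ put

$$\Sigma(\check D)=\mathbf a^\top\check D(I-\mathcal J^\circ\check D)^{-1}\mathbf a .$$

This does not depend on the block $\check D_i$. The Schur complement formula gives

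$$\big[(I-\mathcal J\check D)^{-1}\big]_{ii}=\big(I-(B_i+\Sigma(\check D))\check D_i\big)^{-1}.\tag{11}$$

The cavity system is independent of $a$, so (8) gives

$$\Sigma(D^\circ)=\mathsf R_i^\circ+O_\prec(N^{-1/2})=R+O_\prec(N^{-1/2}),\qquad(G^\circ\mathbf a)_j\prec N^{-1/2}.\tag{12}$$

Apply (11) with $\check z_i=y$ and $\check z_j=z_j^\circ$ for $j\ne i$. For every outcome and every $y$,

$$\big|\big(I-(B_i+\Sigma(D^\circ))f_i'(y)\big)^{-1}\big|\le\gamma .$$

By Markov's inequality, some outcome has both $\gamma\le CL^c$ and $|\Sigma(D^\circ)-R|\le CL^cN^{-1/2}$. If $c_1$ is small and $N_0$ is large, then $\gamma L|\Sigma(D^\circ)-R|\le1/2$ at that outcome. A Neumann series gives the deterministic statement (ii).

(iii) Let $\hat z$ solve $\hat z=\mathcal J^\circ f(\hat z)+h+\mathbf ax_i$. Then $\hat z_j=z_j$ for $j\neq i$. Put $w=G^\circ\mathbf ax_i$. By (12), $w_j\prec N^{-1/2}$, so $\|w\|_4^2\prec N^{-1/2}$.

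The residual of $z^\circ+w$ in the equation for $\hat z$ is $-\mathcal J^\circ[f(z^\circ+w)-x^\circ-D^\circ w]$. Its norm is at most $\gamma L\|w\|_4^2$. By (9),

$$\|\hat z-z^\circ-w\|\prec N^{-1/2},\qquad\text{and hence}\qquad\|f(\hat z)-x^\circ-D^\circ w\|\prec N^{-1/2}.\tag{13}$$

Therefore

$$z_i=h_i+B_ix_i+\mathbf a^\top f(\hat z)=h_i+\mathbf a^\top x^\circ+(B_i+\Sigma(D^\circ))x_i+O_\prec(N^{-1/2}),$$

and (12) gives (iii).

(iv) Let $\hat D=f'(\hat z)$. Then $\Sigma(D)=\Sigma(\hat D)$, and

$$\Sigma(\hat D)-\Sigma(D^\circ)=\mathbf a^\top(I-\hat D\mathcal J^\circ)^{-1}(\hat D-D^\circ)G^\circ\mathbf a .$$

By (12) and (13), each of the $N$ blocks of $(\hat D-D^\circ)G^\circ\mathbf a$ is $\prec N^{-1}$. So this operator has norm $\prec N^{-1/2}$, and $\Sigma(D)-R\prec N^{-1/2}$. Combine this with (11) and (ii). ∎

### 4.4 Gaussian approximation

The next lemma needs only two derivatives and no lower bound on the covariance. It gains one derivative from Gaussian smoothing, as is usual in Stein's method [17].

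**Lemma 9.** *Let $y_j\in\mathbb R^d$ be deterministic. Put $X=\sum_ja_jy_j$, $V=\mathrm{Cov}(X)$ and $\nu^4=N^{-1}\sum_j|y_j|^4$. Then for $\varphi\in\mathcal T_p$ and $\zeta\sim\mathcal N(0,V')$,*

$$|\mathbb E\varphi(X)-\mathbb E\varphi(\zeta)|\le Cd\,\big(1+\nu+\sqrt{\mathrm{tr}\,V'}\big)^{p+2}\big(N^{-1/2}+|V-V'|\big).$$

*Proof.* Along the segment from $V$ to $V'$, the Gaussian expectation of $\varphi$ has derivative $\frac12\mathrm{tr}[(V'-V)\mathbb E\nabla^2\varphi]$. So we may assume $V'=V$.

Let $\sigma_j^2=\mathbb Ea_j^2$ and discard the indices with $\sigma_j=0$. Then each $y_j$ lies in the range of $V$. With $V^+$ the pseudoinverse, $r_j^2=y_j^\top V^+y_j$ satisfies $\sum_j\sigma_j^2r_j^2\le d$.

Take $\zeta$ independent of $X$. Put $U=\sqrt\theta X+\sqrt{1-\theta}\,\zeta$ and $b_j(a)=\mathbb E[\partial_{y_j}\varphi(U)\mid a_j=a]$. Then

$$\frac d{d\theta}\mathbb E\varphi(U)=\frac1{2\sqrt\theta}\sum_j\mathbb E\big[a_jb_j(a_j)-\sigma_j^2b_j'(a_j)\big].\tag{14}$$

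A change in $a$ is equivalent to a shift of $\zeta$ along $y_j$. Differentiating the Gaussian density gives

$$b_j''(a)=\frac{\theta}{\sqrt{1-\theta}}\,\mathbb E\big[\langle V^+y_j,\zeta\rangle\,\partial^2_{y_j}\varphi(U)\mid a_j=a\big].$$

Since $|y_j|\le\sqrt N\nu$, it follows that

$$|b_j''(a)|\le C(1-\theta)^{-1/2}r_j|y_j|^2(1+\nu)^p(1+\sqrt N|a|)^p .$$

Expand $b_j$ and $b_j'$ at $0$ in (14). The terms with $b_j(0)$ and $b_j'(0)$ have total expectation zero. By Cauchy–Schwarz, $\mathbb E(|a_j|^3+\sigma_j^2|a_j|)(1+\sqrt N|a_j|)^p\le C\sigma_j/N$. So (14) is bounded in absolute value by

$$\frac{C(1+\nu)^p}{\sqrt{\theta(1-\theta)}}\cdot\frac1N\sum_j\sigma_jr_j|y_j|^2\le\frac{C(1+\nu)^p\nu^2}{\sqrt{\theta(1-\theta)}}\sqrt{\frac dN}.$$

Integrate over $\theta\in(0,1)$. ∎

**Proposition 10.** *Let $\pi$ be admissible. Write $\pi+\mathcal O(\pi)=(\Sigma_i,T_i)_i$ and let $\zeta_i\sim\mathcal N(0,\Sigma_i)$. Then for $\psi\in\mathcal T_p$,*

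$$\mathbb E\psi(z_i)-\mathbb E\psi(\mathsf z_i^{T_i}(\zeta_i))\prec N^{-1/2}.\tag{15}$$

*Moreover, with $c_2$ absolute and $C_2=C_2(K)$,*

$$|\mathcal O(\pi)-\Phi(\pi+\mathcal O(\pi))|\le\varepsilon_N:=C_2L^{c_2}N^{-1/2}.\tag{16}$$

*Proof.* Put $\hat\zeta=z_i-T_ix_i$. Apply Lemma 9 conditionally on $(h,J^{(i)})$ to $\varphi(h_i+\cdot)$, with $y_j=x_j^\circ$, $V=\mathsf Q_i^\circ$ and $V'=Q$. Here $\nu\prec1$ and $h_i\prec1$. With Lemma 8(i) and (iii), this gives

$$\mathbb E\varphi(\hat\zeta)-\mathbb E\varphi(\zeta_i)\prec N^{-1/2}\qquad(\varphi\in\mathcal T_p).$$

Write $\mathsf z=\mathsf z_i^{T_i}$ and $\mathsf x=\mathsf x_i^{T_i}$. By Lemma 8(ii) and implicit differentiation, their derivatives of orders 1, 2, 3 are at most $CL^c$. Also $\mathsf z(-T_if_i(0))=0$. So, after dividing by $CL^c$, we may take $\varphi$ to be $\psi\circ\mathsf z$, an entry of $\mathsf x\mathsf x^\top$, or an entry of $\mathsf x'$.

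Now $z_i=\mathsf z(\hat\zeta)$ and $x_i=\mathsf x(\hat\zeta)$ exactly, and $H_{ii}=\mathsf x'(\hat\zeta)+O_\prec(N^{-1/2})$ by Lemma 8(iv). The first choice of $\varphi$ gives (15). The other two, summed over sites against the variances, give (16). ∎

## 5. Stability of state evolution and proof of Theorem 5

**Proposition 11.** *Assume (H1) and (H3). For admissible $\pi$,*

$$|\mathcal O_*(\pi)|\le CL^c,\qquad|\mathcal O_*(\pi)-\mathcal O_*(0)|\le CL^c|\pi| .$$

*No relation between $L$ and $N$ is required. The first bound does not depend on the sizes of $f''$ and $f'''$.*

*Proof.* In the $\kappa$-fold replica, give every copy of site $i$ the perturbation $(S_i,B_i)$. The pair $(\mathbb E\mathsf Q_{(i,\alpha)},\mathbb E\mathsf R_{(i,\alpha)})$ does not depend on $\alpha$, so these pairs form an element $\mathcal O_\kappa(\pi)\in\mathcal P_+$. On families that do not depend on $\alpha$, the state evolution map of the replica is $\Phi$ itself.

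For large $\kappa$, Section 4 applies to the replica. By Lemma 6 the sequence $\mathcal O_\kappa(\pi)$ is bounded. By (16) and the continuity of $\Phi$, every limit point is a fixed point of $\mathcal O\mapsto\Phi(\pi+\mathcal O)$. Uniqueness gives $\mathcal O_\kappa(\pi)\to\mathcal O_*(\pi)$. The bounds of Lemmas 6 and 7 are uniform in $\kappa$, so they pass to the limit. ∎

**Proposition 12 (backward error).** *Under the hypotheses of Theorem 5, $|\mathcal O(0)-\mathcal O_*(0)|\le CL^cN^{-1/2}$.*

*Proof.* We may assume $2\varepsilon_N\le1/(2L^2)$. Let $\pi_0=(\varepsilon_NI,0)_i$, and put

$$\mathcal O'=\Phi(\pi_0+\mathcal O(\pi_0)),\qquad\mathcal E=\mathcal O'-\mathcal O(\pi_0),\qquad\pi_1=\pi_0-\mathcal E .$$

By (16), $|\mathcal E|\le\varepsilon_N$. So the covariance components of $\pi_1$ are positive semidefinite and $|\pi_1|\le2\varepsilon_N$. Thus $\pi_1$ is admissible.

Since $\pi_1+\mathcal O'=\pi_0+\mathcal O(\pi_0)$, we have $\mathcal O'=\Phi(\pi_1+\mathcal O')$. Hence $\mathcal O'=\mathcal O_*(\pi_1)$ exactly. Lemma 7 and Proposition 11 now give

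$$|\mathcal O(0)-\mathcal O_*(0)|\le|\mathcal O(0)-\mathcal O(\pi_0)|+|\mathcal E|+|\mathcal O_*(\pi_1)-\mathcal O_*(0)|\le CL^c\varepsilon_N .\qquad∎$$

**Proof of Theorem 5.** Write $\mathcal O(0)=(Q_i,R_i)_i$.

(a) By Proposition 12 and a Neumann series, Lemma 8(ii) also holds with $T=R_i^*$. The identity $\mathsf z_i^{T'}(\zeta)=\mathsf z_i^T\big(\zeta+(T'-T)\mathsf x_i^{T'}(\zeta)\big)$ then gives

$$|\mathsf z_i^{R_i}(\zeta)-\mathsf z_i^{R_i^*}(\zeta)|\le CL^cN^{-1/2}(1+|\zeta|).$$

So in (15) we may replace $R_i$ by $R_i^*$. By Gaussian interpolation we may then replace $Q_i$ by $Q_i^*$. Each replacement costs at most $CL^cN^{-1/2}$.

(b) Combine (a) with Lemma 7.

(c) Define $\tilde\Phi(T)_i=\sum_j\sigma_{ij}^2D_j(I-T_jD_j)^{-1}$, and put $E=\tilde\Phi(R)-R$. Lemmas 8(iv) and 7 give $E_i\prec N^{-1/2}$. The $E_i$ take at most two distinct values, so $|E|:=\max_i|E_i|\prec N^{-1/2}$.

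Now fix the outcome, and consider the model with the linear maps $\tilde f_j(y)=D_jy$. It satisfies (H1). It satisfies (H3) because its Jacobian is one of the Jacobians of $f$. The second component of its state evolution map is $\tilde\Phi$.

Its fixed point at perturbation $0$ has second component $\hat R$. Its fixed point at perturbation $(0,-E)$ has second component $R+E$, because $R+E=\tilde\Phi(-E+(R+E))$. If $|E|\le1/(2L^2)$, Proposition 11 therefore gives

$$\max_i|\hat R_i-R_i|\le CL^c|E| .$$

If $|E|>1/(2L^2)$, the same inequality follows from $|\hat R_i|+|R_i|\le CL^c$, which holds by Proposition 11 and Lemma 6. Proposition 12 completes the proof. ∎

## 6. Application to gradient descent

### 6.1 Proof of Theorem 1

Take $J=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$ and $d=2t+2$. Label the coordinates of $\mathbb R^d$, in order, by

$$u_0,\ u_1,\ v_1,\ u_2,\ v_2,\ \dots,\ v_t,\ u_{t+1}.$$

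For a row $k$ put $f_k(y)_{v_s}=g_{s,k}(y_{u_s},y_{u_0})$. For a column $j$ put

$$f_j(y)_{u_0}=\mu_{*,j},\qquad f_j(y)_{u_1}=\mu_j^0,\qquad f_j(y)_{u_{s+1}}=P_{s,j}\big(f_j(y)_{u_s}+y_{v_s}\big).$$

All other outputs are zero. Then $z=Jf(z)$ is exactly (1), and the equation $\mathcal O=\Phi(\mathcal O)$ is exactly (2)–(4). The nonzero entries of $R^*$ are $(R_k^*)_{u_{s+1},v_r}=\rho_{sr}$ and $(R_j^*)_{v_s,u_r}=\tau_{sr}$.

We verify (H1)–(H3) with $L=C_KL_t^c$, where $c$ is absolute, and with $K$ replaced by a constant $K'(K)\ge2K$.

*(H1).* The triangular dependence is clear, and so are the bounds for rows. For a column, let $\mathcal D_s$ be an $r$-th derivative of $f_j(y)_{u_s}$ in unit directions. By the chain rule, $\mathcal D_{s+1}=P'_{s,j}\mathcal D_s+e_s$. Here $|e_s|$ is at most $C\Lambda$ times a fixed polynomial in the derivatives of lower positive order. Since $|P_{s,j}'|\le\lambda_s$, we get $|\mathcal D_s|\le t\Gamma_t\max_l|e_l|$. Induction on $r=1,2,3$ gives the bound $CL_t^c$. Similarly, $|f_j(0)_{u_s}|\le(t+1)\Lambda\Gamma_t$.

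*Stability.* Let $J'$ be built from a matrix $A'$ with $\|A'\|\le M$. Suppose $\dot z=J'f'(y)\dot z+e$. Let $\dot\mu^s$ be the $u_{s+1}$-coordinates of $f'(y)\dot z$ at the columns. Then $\dot\mu^0=0$ and

$$\dot\mu^s=P_s'\big(I+A'^\top\mathrm{diag}(\partial_1g_{s,k})A'\big)\dot\mu^{s-1}+r_s,\qquad\|r_s\|\le C_K\Lambda^2\|e\| ,$$

where $P_s'=\mathrm{diag}(P'_{s,j})$. The matrix multiplying $\dot\mu^{s-1}$ has norm at most $\lambda_s$. So $\|\dot\mu^s\|\le C_Kt\Gamma_t\Lambda^2\|e\|$. Substituting back gives $\|\dot z\|\le C_KL_t^c\|e\|$, so $J'$ is stable.

Hence (H2) follows from

$$\mathbb P\big(\|A\|>1+\sqrt\phi+1/(2K)\big)\le C_K\exp(-n^{1/4}/C_K).\tag{17}$$

To prove (17), we use the following case of [18, Theorem 4.9]. If an $m\times n$ matrix $X$ has independent centered entries, with variances at most $1/n$ and absolute values at most $b$, then for integers $r\ge1$,

$$(\mathbb E\|X\|^{2r})^{1/(2r)}\le(mn)^{1/(2r)}\big(1+\sqrt\phi+C\sqrt r\,b\big).$$

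Truncate the entries of $A$ at $n^{-3/8}$. This changes $A$ with probability at most $2mn\exp(-n^{1/4}/K^2)$, and recentering changes the norm by $o(1)$. Apply the bound with $r=\lceil\sqrt n\,\rceil$ and use Markov's inequality. This gives (17).

The $\kappa$-fold replica is again an instance of (1), with a Gaussian $\kappa m\times\kappa n$ design and the same $\phi$, $\Lambda$ and $\lambda_s$. So (H3) holds as well.

*Conclusion.* Proposition 11 gives $|\tau|+|\rho|+|\delta|\le CL^c$. The vector $X_i$ consists of coordinates of $(z_i,\ f_i(z_i),\ z_i-R_i^*f_i(z_i))$, and $\bar X_i$ is the same function of $\bar z_i$. Hence $\Psi_i(X_i)=\psi_i(z_i)$ with $\psi_i\in CL^c\,\mathcal T_p$. Parts (a) and (b) follow from Theorem 5.

The matrix $(\sigma_{ij})$ has two distinct rows, so Theorem 5(c) applies. The entries of $\hat R$ are the coefficients (4) for the model in which $g_{s,k}$ and $P_{s,j}$ are replaced by their derivatives along the trajectory. Differentiating (2) in that model, with indices $1,\dots,t$, gives

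$$\frac{\partial\Upsilon_k}{\partial\mathfrak Z}=\hat L_k\Big(I+\mathsf S\hat\rho\,\frac{\partial\Upsilon_k}{\partial\mathfrak Z}\Big),\qquad\frac{\partial\Omega_j}{\partial\mathfrak W}=\hat P_j\Big(I+(I+\hat\tau)\mathsf S\,\frac{\partial\Omega_j}{\partial\mathfrak W}\Big).$$

Solving and summing yields (5). This proves (c). ∎

### 6.2 Proof of Theorem 2

Since $\psi$ is bounded, we may assume $n$ is large. Let $t_0=\lceil\log n/\log(1/\lambda)\rceil$. For $t\le t_0$, apply Theorem 1, in which now $\Gamma_{t+1}=1$.

For $t>t_0$, let $\tilde\mu^t$ be obtained by running only steps $t-t_0+1,\dots,t$, starting from $\mu^0$. By Theorem 1, this restarted run agrees with its own state evolution up to $C(\log n)^cn^{-1/2}$.

On the event $\|A\|\le M$, each step is a $\lambda$-contraction that sends $0$ to a vector of norm at most $C\sqrt n$. So $\sup_s\|\mu^s\|\le C\sqrt n$, and

$$\|\mu^t-\tilde\mu^t\|+\|A\mu^t-A\tilde\mu^t\|\le C\sqrt n\,\lambda^{t_0}\le Cn^{-1/2}.$$

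By (17), the expectations of $\psi$ for the two runs differ by at most $Cn^{-1/2}$.

It remains to compare the two state evolutions. In the $\kappa$-fold replica, with the same $t_0$, the last display holds with right side $C\sqrt\kappa\,n^{-1/2}$. The $\kappa$ copies of a site are exchangeable. So at any one site the expectations for the two runs differ by at most $Cn^{-1/2}+o(1)$ as $\kappa\to\infty$. For fixed $t$, Theorem 1 shows that these expectations converge to the two state evolution values. Those values therefore differ by at most $Cn^{-1/2}$. ∎

### 6.3 Proof of Theorem 3

We may assume $\Psi_i(0)=0$. Convolve $g_{s,k}$ and $P_{s,j}$ with a smooth, compactly supported probability density at scale $\epsilon\le1$. This does not increase $\lambda_s$. Mark the resulting objects with $\epsilon$.

By Section 6.1, the values at $0$, the first derivatives, (H2) and (H3) are controlled by one constant $L=C_KL_t^c$ that does not depend on $\epsilon$. We use $\prec$ with this $L$. The full condition (H1) holds with $(L/\epsilon)^c$ in place of $L$. The recursion defining $f_j$ also gives $\sup|f_i^\epsilon-f_i|\le CL^c\epsilon$.

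By Proposition 11, $|\mathcal O_*^\epsilon(0)|\le CL^c$ uniformly in $\epsilon$. Choose a sequence $\epsilon\to0$ along which $\mathcal O_*^\epsilon(0)$ converges. By Gaussian integration by parts and dominated convergence, the limit satisfies (2), (3) and (6). It therefore generates the state evolution laws. It also shows that the minimum-norm solutions of (6) are bounded by $CL^c$.

Hence $\Psi_i(X_i)=\psi_i(z_i)$, where $\psi_i$ satisfies the same inequality as $\Psi_i$ up to a factor $CL^c$. Let $\psi_i^\epsilon$ be its mollification, and put

$$F=\frac1N\sum_i\psi_i(z_i),\qquad a_\epsilon=\frac1N\sum_i\mathbb E\psi_i^\epsilon(\bar z_i^\epsilon),\qquad a=\frac1N\sum_i\mathbb E\Psi_i(\bar X_i).$$

Then $a_\epsilon\to a$ along the chosen sequence.

Applying (9) in the smoothed system with $y=z$ gives $\|z-z^\epsilon\|\prec\epsilon\sqrt N$. Lemma 6 gives $z_i^\epsilon\prec1$, and Fatou's lemma then gives $z_i\prec1$. By Cauchy–Schwarz, $F-N^{-1}\sum_i\psi_i^\epsilon(z_i^\epsilon)\prec\epsilon$. Theorem 5(b) now gives

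$$\|F-a_\epsilon\|_{L^q}\le CL^c\big(\epsilon+\epsilon^{-c}N^{-1/2}\big),\tag{18}$$

provided $L/\epsilon$ is at most a small absolute power of $N$.

The bound (18) also holds for the replicas, with $\kappa N$ in place of $N$ and the same numbers $a_\epsilon$. Letting $\kappa\to\infty$ gives $|a_\epsilon-a_{\epsilon'}|\le CL^c(\epsilon+\epsilon')$ for all $\epsilon,\epsilon'\in(0,1]$. So $|a_\epsilon-a|\le CL^c\epsilon$. Finally take $\epsilon=N^{-1/c'}$ in (18), with $c'=c'(p)$ large. ∎

### 6.4 Proof of Corollary 4

We may assume that $n$ is large and that $\bar L$ is at most a small power of $n$; otherwise the bound is trivial. We may also assume that $\epsilon$ is small. By the definition of $W^s$,

$$\mu^{t-1}-\sum_s\omega_{ts}v^s-b\mu_*=-\sum_s\omega_{ts}W^s .$$

Let $\ell^{s,\circ}$ come from the run with column $j$ set to zero. Put $y=-\sum_s\omega_{ts}\ell^{s,\circ}$, $\sigma_\circ=\|y\|/\sqrt n$ and $U=\sum_kA_{kj}y_k$.

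Combine Lemmas 6, 7 and 8(i),(iii), Proposition 12 and Theorem 1(c), and apply Markov's inequality with large $q$. Outside an event of probability $C/n$, we get $|\hat\omega-\omega|\le2|\omega|^2|\hat\tau-\tau|$ and

$$|\hat\mu_{{\rm db},j}-b\mu_{*,j}-U|+|\hat\sigma-\sigma|+|\sigma_\circ-\sigma|\le C\bar L^cn^{-1/2+\epsilon/2},\qquad|U|\le C\bar L^cn^{\epsilon/2}.$$

Outside that event, the studentized statistic is thus within $C\bar L^cn^{-1/2+\epsilon}$ of $U/\sigma_\circ$.

The vector $y$ is independent of column $j$. On $\{\sigma_\circ\ge\sigma/2\}$, the Berry–Esseen theorem bounds the conditional Kolmogorov distance from $U/\sigma_\circ$ to $\mathcal N(0,1)$ by $C\sigma^{-3}n^{-3/2}\sum_k|y_k|^3$. By Lemma 6, this has expectation at most $C\bar L^cn^{-1/2}$. Since the normal density is bounded, the claim follows. ∎

## 7. Sharpness

**The rate.** Let $t=1$ and $\mu^0=(1,\dots,1)$. Let $\sqrt nA$ have i.i.d. entries with third moment $m_3\ne0$. Then $\mathbb E(u_k^1)^3=m_3n^{-1/2}$, while state evolution predicts $0$. Also $m^{-1}\sum_ku_k^1$ has standard deviation $m^{-1/2}$. So $n^{-1/2}$ cannot be improved in Theorem 1(a) or (b).

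**The number of steps.** Take a Rademacher design, $\mu^0=0$, $g_{s,k}\equiv1_{k=1}$ (a linear loss) and $P_{s,j}(y)=\lambda y$ with $\lambda\ge1$. Then $\Gamma_t=\lambda^t$. With $b_t=\lambda+\dots+\lambda^t$,

$$\mu_j^t=b_tA_{1j}=\pm b_t/\sqrt n,\qquad\Omega_j^t\sim\mathcal N(0,b_t^2/n).$$

The fourth moments differ by $2b_t^4/n^2$, both entrywise and on average. For $\lambda=2$, state evolution fails at $t=\lceil\frac12\log_2n\rceil$. For $\lambda=1$, which is unpenalized convex gradient descent, it fails at $t=\lceil\sqrt n\,\rceil$. So the bound in Theorem 1 must contain a positive power of each of $\Gamma_t$ and $t$.
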